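# Riemann–Roch counts Bohr–Sommerfeld fibres on hyperkähler manifolds, whatever their singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\to\mathbb P^n$ be a Lagrangian fibration of a compact hyperkähler manifold, prequantized with respect to the real part of its holomorphic symplectic form. We prove that the dimension of the Kähler quantization equals the number of Bohr–Sommerfeld fibres. Every singular Bohr–Sommerfeld fibre counts exactly once, and nothing is assumed about its singularities. The two quantizations also agree as representations of any finite symmetry group. As a complement, we identify Hamilton's count of nonsingular fibres on a locally toric manifold with the Riemann–Roch number twisted by the canonical bundle.

## 1. Introduction

Let $(M,\omega)$ be a compact symplectic manifold, and let $(L,\nabla)$ be a Hermitian line bundle with curvature $-2\pi i\omega$. The Kähler (or Dirac) quantization has virtual dimension
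$$RR(M,L)=\int_M \mathrm{ch}(L)\,\mathrm{Td}(M).$$
Let $\pi:M\to B$ be a Lagrangian fibration, possibly singular. A fibre is *Bohr–Sommerfeld* if $\nabla$ has trivial holonomy along every piecewise smooth loop in it. Write $BS\subset B$ for the set of such fibres, and $\Pi_b$ for the line of parallel sections on the fibre over $b\in BS$. Independence of polarization predicts
$$RR(M,L)=\#BS.\tag{1}$$

Hamilton [H] showed that, for locally toric fibrations, the cohomology of the sheaf of leafwise flat sections omits the singular fibres. It therefore disagrees with Kähler quantization. With hyperbolic or focus–focus singularities this cohomology can be infinite dimensional [HM, MPS]. This leaves a basic question: does (1) hold when there are singular fibres, and with what multiplicity should they be counted?

### Previous results

Formula (1) is known in the following cases.

* Fibrations without singular fibres: Andersen [An]; see also [FFY, I] and [HKY].
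* Toric manifolds, Gelfand–Cetlin systems [GS1], and the Jeffrey–Weitsman system with its version of the Bohr–Sommerfeld condition [JW]. Here both sides can be computed explicitly.
* Locally toric fibrations in real dimension four: Fujita, Furuta and Yoshida [FFY, II].
* K3 surfaces: Tyurin [Ty]. For fibrations with 24 nodal fibres, Hattori [Ha] strengthened this to spectral convergence.

I know of no earlier result in higher dimensions that allows singular fibres of unspecified type.

### New results

Let $X$ be a compact hyperkähler manifold of complex dimension $2n$. Thus $X$ is simply connected and Kähler, and $H^0(X,\Omega^2_X)$ is spanned by a symplectic form $\sigma$. Suppose that $\omega=\operatorname{Re}\sigma$ has integral class, and let $(L,\nabla)$ prequantize it.

By Yau's theorem there are hyperkähler structures $(g,I,J,K)$ with $\sigma=\omega_J+i\omega_K$. Then $L$ is an ample line bundle on $X_J$, and $H^0(X_J,L)$ is the Kähler quantization of $(X,\omega)$. A holomorphic Lagrangian fibration of $X=X_I$, always assumed to have connected fibres, is a singular real polarization of $(X,\omega)$.

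**Theorem 1.** *Let $\pi:X\to\mathbb P^n$ be a holomorphic Lagrangian fibration. Then $BS$ is finite and*
$$\#BS=RR(X,L)=\dim H^0(X_J,L).$$
*If a finite group $\Gamma$ acts on $(X,g,I,J,K,L,\nabla)$ and permutes the fibres, then there is an isomorphism of representations*
$$H^0(X_J,L)\cong\bigoplus_{b\in BS}\Pi_b .$$

The fibres may be reducible or non-reduced, their singularities may be degenerate, and $\pi$ need not have a section.

The base of a Lagrangian fibration of $X$ is $\mathbb P^n$ whenever it is smooth [Hw] or has quotient singularities [Li]. A proof without such an assumption has been announced [OA]. Our proof uses one recent theorem, the absence of multiple fibres in codimension one, proved independently in [KOS] and [KV].

Applying Theorem 1 to $k\sigma$ gives the following.

**Corollary 2.** *For every $k\ge1$, the number of Bohr–Sommerfeld fibres of $L^k$ equals the Hilbert polynomial $\chi(X_J,L^k)$.*

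These fibres are the $\frac1k$-integral points of the singular affine structure on the base. The corollary is thus the numerical form of Tyurin's prediction [Ty] that such points index theta functions. Engel and Mauri [EM, Cor. 1.4] construct SYZ fibrations near maximal degenerations of polarized hyperkähler manifolds with $b_2\geq5$. The corollary applies to these whenever their base is $\mathbb P^n$.

**Example.** Let $S$ be an elliptic K3 surface with $N$ Bohr–Sommerfeld fibres, and give the Hilbert scheme $S^{[n]}$ the induced form and fibration. Its smooth fibres are products of $n$ distinct fibres of $S$. So at most $\binom Nn$ of them are Bohr–Sommerfeld, whereas $RR=\binom{N+n-1}{n}$ by [EGL]. For $n\ge2$ the singular fibres cannot be omitted.

Section 7 returns to Hamilton's setting and identifies what omitting them computes there.

**Theorem 3.** *Let $M$ be compact and prequantized, with a locally toric singular Lagrangian fibration in the sense of [H]. Let $K_M$ be its canonical bundle. Then $\#BS=RR(M,L)$, and the number of nonsingular Bohr–Sommerfeld fibres is $RR(M,L\otimes K_M)$.*

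By [H], the latter number is the dimension of the sheaf-theoretic quantization. Theorem 3 is much easier than Theorem 1. Its toric case is classical (see also [We]), and an Euler–Maclaurin approach was suggested by Loizides in [HKY]. Ehrhart theory on such bases is the subject of [El], and I claim no priority for the polynomiality of these counts.

### Idea of the proof of Theorem 1

For each $x\in\mathbb P^n$ we modify $\nabla$ to be flat near the fibre over $x$, changing its holonomy on short loops in that fibre only slightly. The coherent cohomology of the fibres with these coefficients is computed by a family of elliptic complexes on $X$. The index of this family gives $RR(X,L)$, and a vanishing theorem concentrates the index near $BS$. Each local contribution is the degree of a covector field made from the holonomy. The main step, Proposition 8, shows that this field points outwards for every type of singular fibre.

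Viewing $BS$ as the zero set of a holonomy section goes back to [Ty], and localizing the index on $BS$ goes back to [FFY]. The Koszul computation in §6.3 follows an idea of Green and Lazarsfeld [GL]; compare [Ar].

## 2. Conventions and quoted results

Until §7, write $B=\mathbb P^n$ and $X_U=\pi^{-1}(U)$. The fibre $X_x$ carries its scheme structure, and integrals over it count components with multiplicity. Fix a Kähler form $\kappa$ on $X$ and use it to measure lengths. Holonomy is written additively in $\mathbb R/\mathbb Z$, so $d-2\pi i\theta$ has holonomy $\int\theta$.

**(F1)** [Ma1, Ca] Every fibre is projective of pure dimension $n$, and $\sigma$ pulls back to zero on a resolution of each component. Hence $\pi$ is flat and $\sigma$ vanishes on every complex submanifold of a fibre. Smooth fibres are complex tori.

**(F2)** [KOS, Thm. 1.1; KV] For every prime divisor $\Delta\subset B$, the multiplicities of the components of $\pi^*\Delta$ have greatest common divisor one.

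**(F3)** [Ta] Let $f:W\to U$ be a proper surjective holomorphic map of connected manifolds, with $W$ Kähler. For any flat unitary line bundle $F$ on $W$, the sheaves $R^if_*(K_W\otimes F)$ are torsion free.

**(F4)** [Ki] If $\phi$ is a continuous $2n$-form on $X_U$, then $x\mapsto\int_{X_x}\phi$ is continuous on $U$.

**(F5)** We use the following facts from subanalytic geometry [DM, Pa, KO].

* Compact subanalytic sets can be triangulated, and Stokes' formula holds for subanalytic chains.
* If $U$ is a small coordinate ball about $b$, then $X_b\hookrightarrow X_U$ is a homotopy equivalence.
* A compact subanalytic set is a finite union of compact subanalytic sets $A_i$ with the following property. Any two points of $A_i$ are joined in $A_i$ by a subanalytic arc of length at most a constant times their distance.
* A bounded subanalytic family is subanalytically trivial over each piece of a finite partition of its base into connected subanalytic sets. The curves in a bounded subanalytic family have uniformly bounded length. Thus, over each piece, a locally constant first homology class is represented by a fixed linear combination of loops of bounded length.

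We also use resolution of singularities, the index theorem for families [AS], and two results of Hodge theory stated where they are needed.

## 3. Holonomy near a singular fibre

For each $b\in B$ fix a small ball $U_b$ as in (F5).

**Lemma 4.**

(a) *There is a complex 1-form $\alpha_b$ on $X_{U_b}$ with $d\alpha_b=\sigma$ and $\int_\gamma\alpha_b=0$ for every Lipschitz loop $\gamma$ in $X_b$.*

(b) *If $x_k\to b$ and $\gamma_k\subset X_{x_k}$ are loops of bounded length, then $\int_{\gamma_k}\alpha_b\to0$.*

(c) *For every $x\in U_b$, the map $H_1(X_x;\mathbb Z)\to H_1(X_{U_b};\mathbb Z)$ is onto.*

*Proof.* (a) Stratify $X_b$ by complex manifolds. By (F1), $\sigma$ integrates to zero over every subanalytic 2-chain in $X_b$. Hence $\sigma$ has a primitive $\alpha_b$ on $X_{U_b}$, and the periods of $\alpha_b$ on subanalytic loops in $X_b$ depend only on their homology classes. Subtracting a closed form makes these periods zero.

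Integration along subanalytic paths now defines a function $u$ on $X_b$. It satisfies $du=\alpha_b$ on each stratum, and it is Lipschitz on each of the sets $A_i$ of (F5).

Let $\gamma$ be a Lipschitz loop in $X_b$. Any parameter interval can be cut into finitely many intervals, each having both endpoints mapped into one $A_i$: cut successively at last exit times. So $u\circ\gamma$ is Lipschitz. Almost every time $t$ is an accumulation point of times mapped to the same stratum as $t$. Hence $(u\circ\gamma)'=\alpha_b(\gamma')$ almost everywhere, and $\int_\gamma\alpha_b=0$.

(b) Parametrize the loops with constant speed. Every subsequence has a further subsequence converging uniformly to a Lipschitz loop in $X_b$, with weak-$*$ convergence of derivatives. Apply (a).

(c) It suffices to show that a unitary character $\chi$ of $\pi_1(X_{U_b})$ which is trivial on $X_x$ is trivial. Such a character is trivial near $X_x$, hence on a smooth fibre. Over the set $U^\circ\subset U_b$ of regular values it therefore comes from a character $\chi'$ of $\pi_1(U^\circ)$. This group is normally generated by meridians of the divisorial branches of the discriminant.

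Consider one such branch, lying in a prime divisor $\Delta$. By (F1), every component of $\pi^*\Delta$ surjects onto $\Delta$. Take a component of multiplicity $m$, and a small disc transverse to it at a general point over the branch. The boundary of this disc is contractible in $X_{U_b}$ and projects to the $m$-th power of a meridian. So $\chi'$ kills that power. By (F2), $\chi'$ kills the meridian.

Thus $\chi'$ is trivial. Since $\pi_1(X_{U^\circ})\to\pi_1(X_{U_b})$ is onto, $\chi$ is trivial. ∎

Put $\theta_b=\operatorname{Re}\alpha_b$; it is unique up to an exact form. The connection
$$\nabla^b=\nabla+2\pi i\theta_b$$
is flat on $X_{U_b}$ and has the same holonomy as $\nabla$ on $X_b$. So $b\in BS$ exactly when $\nabla^b$ is trivial.

By (F5) there is a constant $\ell$ such that every $H_1(X_x;\mathbb Z)$ is generated by loops of length at most $\ell$. Call a Lipschitz loop *short* if it lies in a fibre and has length at most $\ell$.

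**Lemma 5.** *The set $BS$ is closed. For compact $C\subset B\setminus BS$ there is $\delta>0$ such that each fibre over $C$ contains a short loop whose $\nabla$-holonomy has distance at least $\delta$ from $0$.*

*Proof.* Let $b\notin BS$. By Arzelà–Ascoli, the short loops near $X_b$ lie in finitely many homology classes of $X_{U_b}$. So their nonzero $\nabla^b$-holonomies have distance at least some $2\delta_b>0$ from $0$. By Lemma 4(c), every nearby fibre contains a short loop with nonzero $\nabla^b$-holonomy. By Lemma 4(b), the two holonomies of such a loop differ by less than $\delta_b$ when the fibre is close enough to $X_b$. Both assertions follow. ∎

## 4. Cohomology of the fibres

Let $V$ be the holomorphic cotangent bundle of $B$. For $\zeta\in V_x$ and $v\in T_xB$, put $\langle\zeta,v\rangle=\operatorname{Re}\zeta(v)$.

A local holomorphic 1-form $\zeta$ on $B$ defines a holomorphic vector field $H_\zeta$ by $\sigma(\cdot,H_\zeta)=\pi^*\zeta$. This field is tangent to the smooth fibres, so its flow preserves every fibre. The $(0,1)$-form
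$$e_\zeta=-i\,\iota_{H_\zeta}\kappa$$
is $\bar\partial$-closed, and along $X_x$ it depends only on $\zeta(x)$.

**Lemma 6.**

(a) *The map $\zeta\mapsto[e_\zeta]$ induces algebra isomorphisms $\Omega_B^\bullet\cong R^\bullet\pi_*\mathcal O_X$ and $\Lambda^\bullet V_x\cong H^\bullet(X_x,\mathcal O)$ for every $x$.*

(b) *Let $F$ be a flat unitary line bundle near $X_x$ with nontrivial holonomy on $X_x$. Then $H^\bullet(X_x,F\otimes\mathcal O_{X_x})=0$.*

Part (a) is Matsushita's theorem [Ma2]. We need this explicit form, so we include a proof in the spirit of [Sn].

*Proof.* (a) Send a $\bar\partial$-closed $(0,j)$-form $e$ to $\pi_*(e\wedge\sigma^j\wedge\kappa^{n-j})$. This is a $\bar\partial$-closed current of type $(j,0)$, hence a holomorphic form. It vanishes when $e$ is $\bar\partial$-exact. We obtain maps
$$\Omega^j_B\to R^j\pi_*\mathcal O_X\to\Omega^j_B.$$

Over a regular value $x$, lift $v\in T_xB$ to $\tilde v$ and put $\psi_v=\sigma(\tilde v,\cdot)|_{X_x}$. Then $\psi_v(H_\zeta)=\zeta(v)$. Evaluate the composite on $\zeta_1\wedge\dots\wedge\zeta_j$ and on vectors $v_1,\dots,v_j$. Since $\sigma$ vanishes on the fibre, the result is a nonzero universal constant times
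$$\int_{X_x}\psi_{v_1}\wedge\dots\wedge\psi_{v_j}\wedge\iota_{H_{\zeta_1}}\cdots\iota_{H_{\zeta_j}}\kappa^n=\pm\det(\zeta_a(v_c))\int_{X_x}\kappa^n .$$
So the composite is a nonzero constant multiple of the identity.

Thus $\Omega^j_B$ is a direct summand of $R^j\pi_*\mathcal O_X$. The two sheaves have the same rank, and the latter is torsion free by (F3), because $K_X$ is trivial. So they are equal. As all direct images are locally free and $\pi$ is flat, base change gives the statement for fibres.

(b) By Lemma 4(c), $F$ is nontrivial on the nearby smooth fibres. A nontrivial flat unitary line bundle on a complex torus has no coherent cohomology. So all $R^j\pi_*F$ are torsion, hence zero by (F3). Apply base change. ∎

Let $\lambda$ be a closed real 1-form near $X_x$. By Lemma 6(a), the class of $\lambda^{0,1}$ is a holomorphic section $\hat\lambda$ of $V$ near $x$. This defines a real linear map
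$$H^1(X_x;\mathbb R)\to V_x,\qquad\lambda\mapsto\hat\lambda .$$

Let $Y_x$ be a resolution of the reduced fibre which is an isomorphism over its smooth locus. For 1-forms on $Y_x$ put
$$Q_x(\beta,\beta')=\int_{Y_x}\beta\wedge\beta'\wedge\kappa^{n-1},$$
where each component is weighted by its multiplicity in $X_x$. For $\zeta\in V_x$, let $\zeta^\natural$ be the antiholomorphic 1-form on $Y_x$ in the Dolbeault class of $e_\zeta$. Define
$$G_x(\zeta,\zeta')=iQ_x(\overline{\zeta^\natural},\zeta'^\natural).$$
This is a positive semidefinite Hermitian form, with kernel $\{\zeta:\zeta^\natural=0\}$.

**Lemma 7.**

(a) *For $\lambda,\lambda'\in H^1(X_x;\mathbb R)$ we have $Q_x(\lambda,\lambda')=2\operatorname{Im}G_x(\hat\lambda,\hat\lambda')$.*

(b) *The map $H^1(X_x;\mathbb R)\to V_x/\ker G_x$ is onto.*

(c) *The form $G_x$ depends continuously on $x\in B$.*

*Proof.* (a) On $Y_x$, the class $\lambda$ is represented by $\hat\lambda^\natural+\overline{\hat\lambda^\natural}$. Expand by type.

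(b) Let $Y^{(1)}$ resolve the reduced space $Y_x\times_{X_x}Y_x$. A class in $H^1(Y_x;\mathbb R)$ comes from $X_x$ exactly when its two pullbacks to $Y^{(1)}$ agree. This follows from the degeneration at $E_2$ of the spectral sequence of a simplicial resolution [De, §8].

The two pullbacks of $e_\zeta$ agree, because it is a form on an open subset of $X$. Antiholomorphic representatives are unique, so the two pullbacks of $\zeta^\natural$ agree. Hence $\zeta^\natural+\overline{\zeta^\natural}$ comes from some $\lambda\in H^1(X_x;\mathbb R)$, and $\hat\lambda^\natural=\zeta^\natural$.

(c) For a $(0,1)$-form $\beta$ write $\|\beta\|_x^2=iQ_x(\bar\beta,\beta)$. By Stokes' formula, antiholomorphic forms are orthogonal to $\bar\partial$-exact forms for this seminorm. So, for a holomorphic section $\zeta$ of $V$ near $b$ and any $f\in C^\infty(X)$, (F4) gives
$$\limsup_{x\to b}G_x(\zeta,\zeta)\le\lim_{x\to b}\|e_\zeta-\bar\partial f\|_x^2=\|e_\zeta-\bar\partial f\|_b^2.\tag{2}$$
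In particular $G$ is locally bounded.

Suppose $\zeta(b)\in\ker G_b$. Then $e_\zeta=\bar\partial u$ on $Y_b$, with $u$ smooth. Let $\Sigma\subset Y_b$ be the preimage of the singular locus of the reduced fibre. Proper analytic subsets have capacity zero. So there are smooth cutoffs $0\le\chi_k\le1$ which vanish near $\Sigma$, tend to $1$ almost everywhere, and satisfy $\|d\chi_k\|_{L^2}\to0$. Each $\chi_ku$ extends to a smooth function on $X$. Using these extensions in (2) gives $G_x(\zeta,\zeta)\to0$.

Now let $G'$ be any limit of $G_x$ along a sequence $x\to b$. We have shown that $\ker G_b\subset\ker G'$. By (a) and (F4), the imaginary parts of $G'$ and $G_b$ agree on the image of $H^1(X_b;\mathbb R)$. By (b) they agree everywhere. Hence $G'=G_b$. ∎

## 5. The holonomy points outwards

Fix $b\in B$. Choose holomorphic coordinates $c=(c_1,\dots,c_n)$ centred at $b$, and put $r=|c|^2$. For $x\in U_b$ define
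$$h(x)=[\theta_b-\theta_x]\in H^1(X_x;\mathbb R).$$
Its periods are the integrals of $\theta_b$ over loops in $X_x$. We do not claim that the section $x\mapsto\hat h(x)$ of $V$ is continuous, or even bounded.

**Proposition 8.** *For every $x\ne b$ sufficiently close to $b$, there is a vector $v\in T_xB$, annihilated by $\ker G_x$, such that*
$$\langle\partial r,v\rangle>0\qquad\text{and}\qquad\langle\hat h(x),v\rangle>0 .$$

*Proof.* Let $Z\subset B$ be an irreducible closed subvariety of positive dimension. By Noetherian induction, it suffices to treat the points near $b$ of some dense Zariski open subset $Z^\circ\subset Z$.

**Step 1: a smooth family.** Let $W$ be a Kähler resolution of a component of $\pi^{-1}(Z)$ dominating $Z$. Choose $Z^\circ$ smooth and so small that two conditions hold: $W\to Z$ is a submersion over $Z^\circ$, and each component of each fibre $W_x$, $x\in Z^\circ$, maps bimeromorphically onto a component of $X_x$. Then
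$$Q(\beta,\beta')=\int_{W_x}\beta\wedge\beta'\wedge\kappa^{n-1}$$
polarizes the real variation of Hodge structure $H^1(W_x)$.

For $v\in T_xZ^\circ$, choose a lift $\tilde v$ to $W$ and put $\psi_v=\sigma(\tilde v,\cdot)|_{W_x}$. By (F1) this is a holomorphic 1-form independent of the lift. On a dense open subset of $W_x$ the field $H_\zeta$ is tangent to $W_x$, and $\psi_v(H_\zeta)=\zeta(v)$. Contracting the identity $\psi_v\wedge\kappa^n=0$ with $H_\zeta$ and integrating gives
$$iQ(\psi_v,e_\zeta)=\nu\,\zeta(v),\qquad \nu=\tfrac1n\int_{W_x}\kappa^n>0.\tag{3}$$

This has three consequences.

* If $v\ne0$, then $\psi_v\ne0$.
* Every $v\in T_xZ^\circ$ is annihilated by $\ker G_x$. Indeed, if $e_\zeta$ is $\bar\partial$-exact on $Y_x$, it is so on $W_x$, by bimeromorphic invariance of $H^1(\mathcal O)$.
* Since $\theta_x$ is exact on $W_x$,
$$\nu\,\langle\hat h(x),v\rangle=\operatorname{Re}\,iQ(\psi_v,\theta_b).\tag{4}$$

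**Step 2: periods.** Pass to a finite étale cover $S\to Z^\circ$ on which the monodromy of $H^1(W_x;\mathbb Z)$ is trivial modulo 3. Choose a smooth compactification $\bar S\to Z$ with simple normal crossing boundary. The local monodromies are quasi-unipotent and trivial modulo 3, hence unipotent. By compactness it suffices to work near one point $p\in\bar S$ over $b$. Let the boundary there be $t_1\cdots t_k=0$, where $k\ge0$.

We use the nilpotent orbit theorem [Sc, CKS] in its standard weight one form. There is a flat multivalued basis of $H_1(W_x;\mathbb R)$, whose first half is single valued, with the following properties.

* If two classes have period vectors $(z_1,w_1)$ and $(z_2,w_2)$, their $Q$-pairing is $z_1\cdot w_2-w_1\cdot z_2$.
* The holomorphic forms are the classes with periods $(z,\tau z)$, where $\tau$ is symmetric and
$$\tau=\tau_0+\sum_j\frac{\log t_j}{2\pi i}N_j .$$
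* The matrices $N_j$ are real, symmetric and positive semidefinite. The matrix $\tau_0$ is holomorphic at $p$. After rescaling the $t_j$, we have $\operatorname{Im}\tau_0(p)>0$.

Put $R_j=N_j^{1/2}$ and $u_j=-\frac1{2\pi}\log|t_j|$. Then
$$\operatorname{Im}\tau=\operatorname{Im}\tau_0+\sum_j u_jR_j^2,$$
and every $u_j$ tends to $+\infty$ at $p$.

From now on let $(z,w)$ be the periods of $\alpha_b$, which is closed on $W_x$. Their derivatives along $v$ are the periods of $\psi_v$. So they are holomorphic, and
$$dw=\tau\,dz .$$
The vector $z$ is single valued, and it is bounded by (F5). It therefore extends holomorphically to a neighbourhood of $p$.

Put $g=w-\tau z$, so that $dg=-(d\tau)z$. Write $z'$ for the derivative of $z$ along $v$. The form $\psi_v$ has periods $(z',\tau z')$, and $\theta_b$ has periods $(\operatorname{Re}z,\operatorname{Re}(\tau z+g))$. Thus (4) becomes
$$\nu\,\langle\hat h(x),v\rangle=\operatorname{Re}\big(z'\cdot(\operatorname{Im}\tau)\bar z\big)-\operatorname{Im}z'\cdot\operatorname{Re}g.\tag{5}$$

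**Step 3: the vector $v$.** Consider the finitely many holomorphic, possibly vector valued, functions
$$c,\qquad t_j,\qquad z,\qquad R_jz .$$
Principalize the ideals generated by their components. After a proper modification of a neighbourhood of $p$, each function is either zero or locally a monomial times a nowhere vanishing vector, in common local coordinates. By properness it suffices to work near one point $q$ over $p$.

The function $c$ vanishes at $q$ and is not identically zero. So some coordinate $s$ centred at $q$ occurs in its monomial. Take
$$v=s\,\partial/\partial s,$$
and use the same letter for its image in $TZ^\circ$. Each function $F$ in our list satisfies
$$vF=m_FF+O(|s||F|),\tag{6}$$
where $m_F\ge0$ is the exponent of $s$ in its monomial.

Consider a point near $q$ lying over $S$, with $c\ne0$. Since $m_c\geq 1$, (6) gives $\langle\partial r,v\rangle>0$. In particular $v\ne0$ in $TZ^\circ$. So $\psi_v\ne0$ and $z'\ne0$, and (6) forces $z\ne0$.

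Move along the segment on which $s$ is replaced by $\rho s$, with $0<\rho\le1$ and the other coordinates fixed. This segment lies over $S$, and its image in $B$ tends to $b$ as $\rho\to0$. By (F5) and Lemma 4(b), both $z$ and $w$ tend to zero along it.

Therefore $s$ divides $z$, and hence divides every $R_jz$. All the nonzero functions among these have $m_F\ge1$. Along the segment,
$$|z(\rho s)|\le C\rho|z(s)|,\qquad|R_jz(\rho s)|\le C\rho|R_jz(s)|.\tag{7}$$
Here and below, constants are uniform near $q$.

**Step 4: the estimate.** Along the segment $\tau$ grows at most logarithmically in $\rho$, so $g\to0$. By (6) applied to the $t_j$,
$$v\tau=\sum_j\frac{m_{t_j}}{2\pi i}R_j^2+O(|s|).$$
Integrate $vg=-(v\tau)z$ along the segment against $d\rho/\rho$. By (7),
$$g=\sum_jR_j\,O(|R_jz|)+O(|s||z|).$$
The $R_j$ are real and symmetric, and (6) gives $|R_jz'|\le C|R_jz|$ and $|z'|\le C|z|$. Hence
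$$|\operatorname{Im}z'\cdot\operatorname{Re}g|\le C\sum_j|R_jz|^2+C|s||z|^2 .$$

On the other hand, (6) and the inequalities $m_F\ge1$ give, for some $\epsilon>0$,
$$\operatorname{Re}\big(z'\cdot(\operatorname{Im}\tau)\bar z\big)\ge\epsilon|z|^2+\tfrac12\sum_ju_j|R_jz|^2 .$$
Near $q$, the $u_j$ are large and $|s|$ is small. Since $z\neq0$, the right side of (5) is positive. ∎

**Corollary 9.** *The set $BS$ is finite. There are disjoint closed coordinate balls $D_b\subset U_b$, centred at the points $b\in BS$, with the following properties.*

(a) *Every short loop $\gamma$ over $D_b$ satisfies $|\int_\gamma\theta_b|<1/4$.*

(b) *There is a continuous section $\xi$ of $TB$ over $\partial D_b$ with $\langle\partial r,\xi\rangle>0$ and $\langle\hat h,\xi\rangle>0$ everywhere.*

*Proof.* Let $b\in BS$. Choose $D_b$ so small that Proposition 8 applies on it and (a) holds, using Lemma 4(b).

For $x\in D_b\setminus\{b\}$ we have $h(x)\ne0$. So $\theta_b$ has a nonzero period on some short loop in $X_x$. By (a) this period is not an integer. Since $\nabla^b$ is trivial, $x\notin BS$. Thus $BS$ is discrete. It is closed by Lemma 5, hence finite.

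For (b), let $x\in\partial D_b$ and take $v$ from Proposition 8. The real form $\operatorname{Im}G_x$ is nondegenerate on $V_x/\ker G_x$. By Lemma 7(b), there is therefore a closed real 1-form $\lambda$ near $X_x$ with $\langle\cdot,v\rangle=2\operatorname{Im}G_x(\cdot,\hat\lambda)$. For $y$ near $x$ define $\xi(y)$ by
$$\langle\cdot,\xi(y)\rangle=2\operatorname{Im}G_y(\cdot,\hat\lambda(y)).$$
This field is continuous by Lemma 7(c). By Lemma 7(a),
$$\langle\hat h(y),\xi(y)\rangle=\int_{X_y}\theta_b\wedge\lambda\wedge\kappa^{n-1},$$
which is continuous by (F4). So both inequalities persist near $x$. Patch these local fields with a partition of unity. ∎

## 6. Proof of Theorem 1

### 6.1 A family of connections

Apply Lemma 5 to the complement $C$ of the interiors of the balls $D_b$. We may take $\delta\le1/4$.

**Lemma 10.** *There is a smooth family $(\eta_x)_{x\in B}$ of real 1-forms on $X$ with the following properties.*

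(i) *We have $d\eta_x=\omega$ at $p$ for all $(p,x)$ in a neighbourhood of the graph of $\pi$.*

(ii) *Every short loop $\gamma\subset X_x$ satisfies $|\int_\gamma\eta_x|<\delta$.*

(iii) *For $x\in D_b$ put $\mu(x)=[\theta_b-\eta_x]\in H^1(X_x;\mathbb R)$. Then $\hat\mu$ is continuous on $D_b$, and $\langle\hat\mu,\xi\rangle>0$ on $\partial D_b$.*

*Proof.* For each $y\in B$, use Lemma 4(b) to choose a neighbourhood $O_y\Subset U_y$ over which all short loops satisfy $|\int_\gamma\theta_y|<\delta$. Arrange that $O_y$ meets $\partial D_b$ only if $y\in\partial D_b$.

In that case, the holomorphic section $\widehat{\theta_b-\theta_y}$ equals $\hat h(y)$ at $y$. Shrink $O_y$ so that this section pairs positively with $\xi$ on $O_y\cap\partial D_b$.

Extend $\theta_y$ from $X_{O_y}$ to $X$ by a cutoff. Take a partition of unity $(\rho_i)$ subordinate to finitely many $O_{y_i}$, and set $\eta_x=\sum_i\rho_i(x)\theta_{y_i}$. All three properties follow by taking convex combinations. ∎

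The connection
$$\nabla_x=\nabla+2\pi i\eta_x$$
is flat near $X_x$. By (ii) and Lemma 5, it has nontrivial holonomy on $X_x$ for every $x\in C$.

### 6.2 A family of elliptic complexes

The following construction applies to any family of connections $\nabla_x$ on $L$ that is flat near the graph of $\pi$.

View $x\in\mathbb P^n$ as a line in $\mathbb C^{n+1}$, and put
$$E_x=\pi^*\mathcal O(1)\otimes(\mathbb C^{n+1}/x).$$
These bundles form a bundle $E$ on $X\times B$. Its tautological section $\varphi$ vanishes transversally along the graph of $\pi$, as in Beilinson's resolution of the diagonal. By (F1), each $\varphi_x$ is a regular section with zero scheme $X_x$.

Consider the graded commutative algebra
$$\mathcal A_x=\bigoplus_{p,q} A^{0,q}(X,\Lambda^pE_x^*),$$
graded by $q-p$, with differential $\mathfrak d=\bar\partial+\iota_{\varphi_x}$. Fix a Hermitian metric on $E$. Off $X_x$, let $\varphi^\flat$ be the section of $E_x^*$ of least norm with $\iota_{\varphi_x}\varphi^\flat=1$. Then $\mathfrak d\varphi^\flat=1+\bar\partial\varphi^\flat$ is invertible, because $\bar\partial\varphi^\flat$ is nilpotent. The Bochner–Martinelli form
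$$u=\varphi^\flat\,(\mathfrak d\varphi^\flat)^{-1}$$
has degree $-1$ and satisfies $\mathfrak du=1$.

Let $\bar\partial_x$ be the $(0,1)$-part of $\nabla_x$. The $(0,2)$-form $\Phi_x=\bar\partial_x^2$ is $\bar\partial$-closed and vanishes near $X_x$. So $\Phi_xu$ is smooth on $X$, and it depends smoothly on $x$. On $L$-valued elements of $\mathcal A_x$ define
$$d_x=\bar\partial_x+\iota_{\varphi_x}-\Phi_xu .$$
Since $u$ is odd,
$$d_x^2=\Phi_x-\mathfrak d(\Phi_xu)+(\Phi_xu)^2=0 .$$
This complex has the principal symbol of a Dolbeault complex, so it is elliptic.

Off $X_x$ we have $d_xu+ud_x=1$, so the corresponding complex of sheaves is exact there. Near $X_x$ it is the Dolbeault resolution of the Koszul resolution of $L_x\otimes\mathcal O_{X_x}$, where $L_x=(L,\bar\partial_x)$. Its terms are fine sheaves. Hence
$$H^\bullet(d_x)=H^\bullet(X_x,L_x\otimes\mathcal O_{X_x}).\tag{8}$$
This identification is compatible with multiplication by $H^\bullet(\mathcal A_x)=H^\bullet(X_x,\mathcal O)$.

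Let $P_x=d_x+d_x^*$, acting from even to odd degrees, and let $\mathcal I\in K^0(B)$ be the index of this family. The index theorem for families gives
$$\int_B\mathrm{ch}(\mathcal I)\,\mathrm{Td}(B)=\int_{X\times B}\mathrm{ch}(L)\,\frac{c_n(E)}{\mathrm{Td}(E)}\,\mathrm{Td}(X)\,\mathrm{Td}(B)=RR(X,L).\tag{9}$$
For the last equality, $c_n(E)$ is dual to the graph of $\pi$, and $E$ restricts to $\pi^*TB$ on that graph. The complex structures $I$ and $J$ are homotopic, so they have the same Todd class.

For the family of §6.1, Lemma 6(b) and (8) show that $P_x$ is invertible for $x\in C$. Therefore $\mathcal I$ is the sum of the images of local index classes
$$\mathcal I_b\in K^0(D_b,\partial D_b),\qquad b\in BS .$$

### 6.3 Each local class is the class of a point

Fix $b\in BS$. Extend $\theta_b$ to $X$ by a cutoff equal to one over a neighbourhood of $D_b$. For $x\in D_b$ and $0\le t\le1$, put
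$$\nabla_{x,t}=(1-t)\nabla^b+t\nabla_x=\nabla^b-2\pi it(\theta_b-\eta_x).$$
These connections are flat near the graph over $D_b$, so they define operators $d_{x,t}$ and $P_{x,t}$. Since $\nabla^b$ is trivial, their holonomy on $X_x$ is $t\mu(x)$ modulo integers.

Let $x\in\partial D_b$. The class $\mu(x)$ is nonzero by Lemma 10(iii). Its periods on short loops have absolute value less than $1/2$, by Corollary 9(a) and Lemma 10(ii). So $t\mu(x)$ has a nonintegral period for every $0<t\le1$, and $P_{x,t}$ is invertible. We may therefore compute $\mathcal I_b$ using any small $t>0$.

At $t=0$, (8) and Lemma 6(a) show that the harmonic spaces have constant dimension. They form the vector bundle $\mathcal H=\Lambda^\bullet V\otimes\Pi_b$ over $D_b$.

The differential depends affinely on $t$. Explicitly, $d_{x,t}=d_{x,0}+t\,m_x$, where
$$m_x=a_x-(\bar\partial a_x)u,\qquad a_x=-2\pi i(\theta_b-\eta_x)^{0,1}.$$
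The element $m_x\in\mathcal A_x$ is $\mathfrak d$-closed and equals $a_x$ near $X_x$. So it acts on $\mathcal H_x$, viewed as cohomology, by
$$k_x=-2\pi i\,\hat\mu(x)\wedge .$$

Write $P_{x,t}$ in blocks with respect to $\mathcal H_x$ and its orthogonal complement. For small $t$ the complementary block is invertible, uniformly in $x$. Eliminating it leaves the finite dimensional operator
$$t(k_x+k_x^*)+O(t^2):\mathcal H_x^{\rm even}\to\mathcal H_x^{\rm odd}.$$
On $\partial D_b$ we have $\hat\mu\ne0$. So the Koszul complex $(\mathcal H_x,k_x)$ is exact there, and $k_x+k_x^*$ is invertible. For small $t$ the error term can thus be removed by a linear homotopy. Hence $\mathcal I_b$ is the class of the complex $(\Lambda^\bullet V,\hat\mu\wedge)\otimes\Pi_b$.

Both $\hat\mu$ and $\partial r$ pair positively with $\xi$ on $\partial D_b$. The segment between them therefore avoids zero, and we may replace $\hat\mu$ by $\partial r=\sum\bar c_j\,dc_j$.

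For the metric making the $dc_j$ orthonormal, the adjoint of $\partial r\wedge$ is contraction with $\sum c_j\,\partial/\partial c_j$. That contraction is the differential of the Koszul resolution of the skyscraper sheaf $\mathcal O_b$. Thus
$$\mathcal I_b=[\mathcal O_b]\otimes\Pi_b.\tag{10}$$

Each $b\in BS$ therefore contributes $1$ to the left side of (9). This proves $\#BS=RR(X,L)$. Since $L$ is positive on $X_J$ and $K_{X_J}$ is trivial, Kodaira vanishing gives $RR(X,L)=\dim H^0(X_J,L)$.

### 6.4 Symmetries

Suppose that $\Gamma$ acts. Choose $\kappa$ invariant. Choose the balls $D_b$ to be permuted by $\Gamma$, using coordinates in which each stabilizer acts unitarily. The bundle $E$ and its section are equivariant, since the scalars of $GL_{n+1}$ act trivially on them.

Average the Hermitian metric on $E$, the forms $\theta_b$ for $b\in BS$, and the field $\xi$. Then construct the family $\eta_x$ and average it. The conditions in Corollary 9 and Lemma 10 are convex and invariant, so they survive averaging.

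Sections 6.2 and 6.3 now take place in equivariant $K$-theory, and (10) holds for the stabilizer of $b$. So the pushforward of $\mathcal I$ to a point is the representation $\bigoplus_b\Pi_b$.

By the family index theorem and the Thom isomorphism for the graph, the same pushforward is the equivariant Dolbeault index of $L$ on $X_I$. This is the $K$-theoretic form of (9). The structures $I$ and $J$ are homotopic through invariant complex structures. So this index is the representation $H^0(X_J,L)$. ∎

## 7. Locally toric manifolds: proof of Theorem 3

Here $\dim_{\mathbb R}M=2n$. By definition, the base $B$ is covered by charts $x:U\to\mathbb R^{n-k}\times\mathbb R_{\ge0}^k$. Over each chart, $\pi$ is the standard moment map of $\mathbb R^n/\mathbb Z^n$ on $(T^*S^1)^{n-k}\times\mathbb C^k$, and $\omega=\sum dx_j\wedge d\phi_j$.

Take the charts to be boxes meeting the set where the last $k$ coordinates vanish. After translating the first $n-k$ coordinates, the holonomy along the $j$-th circle is $x_j$ modulo $\mathbb Z$. For the last $k$ circles this already holds, by Stokes' formula.

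By uniqueness of action variables, the transition maps are locally in $GL_n(\mathbb Z)\ltimes\mathbb Z^n$ on the interior. By continuity this holds everywhere, and the local torus actions agree up to automorphisms. A fibre is Bohr–Sommerfeld for $L^m$ exactly when $mx\in\mathbb Z^n$. Let $N(m)$ count these points, and let $N^\circ(m)$ count those in the interior.

Cover $B$ by finitely many compact rational boxes contained in charts. Each intersection of these boxes is a finite union of rational polytopes in one chart. By inclusion–exclusion and Ehrhart's theorem, $N$ and $N^\circ$ are quasi-polynomials for all $m\ge1$. It therefore suffices to prove the two formulas for $L^m$ up to $O(m^{-\infty})$. We use the graded Todd class, as in [Ve].

By averaging, choose a compatible almost complex structure and a Hermitian connection on $TM$ which are invariant under the local torus actions. Use the equivariant differential $d_\xi=d+\sum\xi_j\iota_j$, where $\iota_j$ is contraction with $\partial/\partial\phi_j$. Then $\omega+\xi\cdot x$ is closed. Let $\mathrm{Td}(\xi)$ be the equivariant Todd form, viewed as a formal power series in $\xi$. For $f\in C^\infty(B)$ put
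$$\Theta_m(f)=\int_Me^{m\omega}\,\mathrm{Td}(\partial_x/m)f ,$$
where the derivatives act only on $f$. This formal Laurent series in $1/m$ is independent of the charts. Moreover $\Theta_m(1)=RR(M,L^m)$.

Suppose that $f$ is supported in one chart. The operator $d+m^{-1}\sum\iota_j\partial_{x_j}$, with $\partial_{x_j}$ again acting only on $f$, annihilates $e^{m\omega}f$. So changing $\mathrm{Td}(\xi)$ by a $d_\xi$-exact form changes the top degree part of the integrand by an exact form of compact support.

We may thus compute $\Theta_m(f)$ using the standard complex structure and flat connection of the model. Its nonzero equivariant Chern roots are $-\xi_j$ for $j>n-k$. Hence
$$\Theta_m(f)=m^n\int_{\mathbb R^{n-k}\times\mathbb R^k_{\ge0}}\ \prod_{j>n-k}\frac{\partial_j/m}{e^{\partial_j/m}-1}\,f\,dx .$$
This is the Euler–Maclaurin asymptotic expansion of $\sum_{mx\in\mathbb Z^n}f(x)$; see [GS2]. Summing over a partition of unity gives $N(m)=RR(M,L^m)+O(m^{-\infty})$.

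Twisting by $K_M$ multiplies the local Todd form by $\prod_{j>n-k}e^{\xi_j}$. This starts each of the last $k$ summations at $1/m$ instead of $0$. So $N^\circ(m)=RR(M,L^m\otimes K_M)+O(m^{-\infty})$.

A quasi-polynomial tending to zero vanishes identically. Taking $m=1$ proves Theorem 3. ∎
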